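# Which pages of the homotopy spectral sequence define a homotopy theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwyer, Kan and Stover showed that the maps of simplicial spaces inducing an isomorphism on the $E^2$-page of the homotopy spectral sequence are the weak equivalences of a model category. We settle the corresponding question for all later pages. For $3\le r<\infty$ there is no such model category: the localization at the $E^r$-isomorphisms has neither binary coproducts nor weak equalizers. For $r=\infty$ there is one. Both results belong to a classification of all generalized pages. If one runs the differentials from row $p$ to row $q$ exactly when $p\ge\psi(q)$, the resulting page defines a model structure if and only if $\psi(jp+i)\le j\psi(p)+i$ for all $i,j,p\ge0$. This gives a continuum of model structures between $E^2$ and $E^\infty$.

## 1. Introduction

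A *simplicial space* will mean a simplicial object $X_\bullet$ in pointed connected spaces. It has a first-quadrant spectral sequence [Q, BF]
$$E^2_{n,p}=\pi_n\pi_{p+1}X_\bullet\ \Longrightarrow\ \pi_{n+p+1}|X_\bullet|,$$
in which $d^r$ goes from row $p$ to row $p+r-1$. Using Kan's loop group, we model simplicial spaces by the category $s\mathcal G$ of bisimplicial groups.

Blanc and Meadows [BM] proposed to describe the information in $E^r$ by localizing $\infty$-categories of simplicial objects. They construct localizations whose equivalences induce isomorphisms on $E^r$, but they do not obtain the converse. The localization that corresponds exactly to $E^r$ is the one at *all* $E^r$-isomorphisms. We determine when this localization is a homotopy theory in the usual sense.

### Previous results

* For $r=2$, the $E^r$-isomorphisms are the weak equivalences of the model structure of Dwyer, Kan and Stover [DKS], generalized by Bousfield [Bo]. Its underlying $\infty$-category consists of the product-preserving presheaves on finite wedges of spheres; see Pstrągowski [P]. It is a basic example in the unstable synthetic homotopy theory of Balderrama and Pstrągowski [BP].
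* For filtered complexes and bicomplexes, Cirici, Egas Santander, Livernet and Whitehouse [CELW] constructed a model structure for every finite page. These are all Quillen equivalent, by their work and Brotherston's [Br].
* Livernet, Roff and Whitehouse [LRW] constructed categories of cofibrant objects for the finite pages, from $E^2$ on, of the magnitude-path spectral sequence of metric spaces.

I know of no earlier result, positive or negative, for simplicial spaces and $r>2$.

### New results

The differential from row $p$ to row $q$ is defined once the shorter differentials between rows in $[p,q]$ have been run. The possible stages of the spectral sequence are therefore indexed by sets of intervals that are closed under subintervals. We encode such a set by a function.

**Definition.** A *page function* is a nondecreasing function $\psi\colon\mathbb N\to\mathbb N$ with $\psi(q)\le q$. The page $E^\psi$ is obtained from $E^2$ by running the differentials from row $p$ to row $q$ for all $\psi(q)\le p<q$. Let $W_\psi$ be the class of maps inducing isomorphisms on $E^\psi$.

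The page $E^r$ corresponds to $\psi(q)=\max(q-r+2,0)$, and $E^\infty$ corresponds to $\psi=0$.

**Theorem A.** *For a page function $\psi$, the following are equivalent.*

1. *$\psi$ is **admissible**: $\psi(jp+i)\le j\psi(p)+i$ for all $i,j,p\ge0$.*
2. *$W_\psi$ is the class of weak equivalences of a model structure on $s\mathcal G$.*
3. *The $\infty$-categorical localization of simplicial spaces at $W_\psi$ is presentable.*
4. *The ordinary category $s\mathcal G[W_\psi^{-1}]$ has binary coproducts.*
5. *The ordinary category $s\mathcal G[W_\psi^{-1}]$ has weak equalizers.*

*For the classical pages $E^r$, $2\le r\le\infty$, these conditions hold exactly when $r=2$ or $r=\infty$.*

A weak equalizer is defined like an equalizer, but without uniqueness of the factorization. Conditions (3)–(5) do not depend on the model chosen for simplicial spaces. The model structure we construct is cofibrantly generated, and all its objects are fibrant.

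The functions $\psi(q)=\lceil\lambda q\rceil$, for real $0\le\lambda\le1$, are admissible. They give a continuum of model structures between $E^\infty$ and $E^2$. A classical page can also be recovered in a metastable range. For $k=r-2$ and $N>k$, the function
$$\psi(q)=\min\{j(N-k)+i:\ i,j\ge0,\ jN+i\ge q\}$$
is admissible, and $E^\psi=E^r$ in the rows $N\le p<2N-2k$.

The negative result cannot be avoided by assuming high connectivity or by choosing an intermediate class of equivalences. Let $s\mathcal G_e\subset s\mathcal G$ be the full subcategory corresponding to levelwise $e$-connected simplicial spaces. For $a<p$, we define in §4 a bisimplicial abelian group $V_{a,p}$. Its $E^2$-page consists of two copies of $\mathbb Z$, cancelled by one differential from row $a$ to row $p$.

**Theorem B.** *Fix $e\ge0$ and $r<\infty$. Let $W$ be any class of $E^r$-isomorphisms in $s\mathcal G_e$. If $W$ contains even one of the maps $V_{a,p}\to1$ with $e\le a<p$, then $s\mathcal G_e[W^{-1}]$ has neither binary coproducts nor weak equalizers.*

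The localization of an $\infty$-category with weak equivalences and fibrations has finite limits, and dually for cofibrations [Ci, §7.5]. These are the structures used in [BM]. So no such structure on simplicial spaces can invert all $E^3$-isomorphisms while keeping some finite page invariant.

The obstruction is that mod $\ell$ power operations multiply row numbers by $\ell$, and so lengthen differentials. This behaviour is familiar from Kudo's transgression theorem. We show that it survives arbitrary zigzags in the localization. We then show that, together with Whitehead products, it is the only obstruction. We do not treat cosimplicial objects.

## 2. Preliminaries

For a bisimplicial set $Z$, write $Z_n$ for the simplicial set in horizontal degree $n$, and $|Z|$ for the diagonal. "Levelwise" refers to the $Z_n$. Let $S^p_v$ be $\Delta^p/\partial\Delta^p$, constant in the horizontal direction. Let $F$ be the reduced free group functor.

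We use two standard natural equivalences. For a pointed simplicial set $L$ we have $BFL\simeq\Sigma L$. For simplicial groups we have $B(G*G')\simeq BG\vee BG'$. Note that $G\in s\mathcal G_e$ means $\pi_jG_n=0$ for all $j<e$ and all $n$.

For $G\in s\mathcal G$, let $G\langle p\rangle\subset G$ consist levelwise of the simplices whose $(p-1)$-skeleton is trivial. Thus $G\langle p\rangle_n$ is the $(p-1)$-connected cover $\tau_{\ge p}G_n$. Put
$$\Phi^pG=|G\langle p\rangle|.$$
The functor $\Phi^p$ depends only on the underlying pointed bisimplicial set, and it preserves products. The simplicial group $\Phi^pG$ is trivial in degrees below $p$.

The spectral sequence is that of the filtration $\Phi^\bullet G$. In total degree $t$ and row $p$,
$$E_t(p):=\pi_t(\Phi^pG/\Phi^{p+1}G)=\pi_{t-p}\pi_pG_\bullet=E^2_{t-p,p}.$$
An element of $\pi_t|G|$ has *filtration $\ge q$* if it lifts to $\pi_t\Phi^qG$. For $a\le q$, put
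$$D_t(q,a)=\operatorname{im}(\pi_t\Phi^qG\to\pi_t\Phi^aG).$$
The only possibly nonabelian group here is $\pi_0|G|=E_0(0)$, and it takes part in no differential.

Let $Z_t(p;b)\subset E_t(p)$ consist of the classes on which all differentials to rows $\le b$ vanish. Let $B_t(p;a)\subset E_t(p)$ be the subgroup of boundaries coming from rows $\ge a$. With $\psi^*(p)=\sup\{q:\psi(q)\le p\}\in\mathbb N\cup\{\infty\}$, we have
$$E^\psi_t(p)=Z_t(p;\psi^*(p))\,/\,B_t(p;\psi(p)).$$
The image of the differential from row $p$ to row $q$ is
$$I_t(p,q)=Z_t(p;q-1)/Z_t(p;q)\ \cong\ B_{t-1}(q;p)/B_{t-1}(q;p+1).$$
It vanishes for $q\ge t$, so all filtrations in the next proof are finite.

**Lemma 2.1.** *For a map $f$ in $s\mathcal G$, the following are equivalent.*

* (a) *$f\in W_\psi$.*
* (b) *$f$ is an isomorphism on $E^\infty$ and on every $I_t(p,q)$ with $p<\psi(q)$.*
* (c) *$f$ is an isomorphism on every $D_t(q,a)$ with $a\le\psi(q)$.*

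*If $\psi$ is admissible, it suffices in (c) to take $a=\psi(q)$.*

*Proof.* The group $E^\psi_t(p)$ has a natural filtration with quotients
$$I_t(p,q)\ \ (p<\psi(q)),\qquad E^\infty_t(p),\qquad I_{t+1}(p',p)\ \ (p'<\psi(p)).$$
So (b) implies (a).

Assume (a), let $p<\psi(q)$, and induct on $q-p$. The group $I_t(p,q)$ is the image of a natural map
$$Z_t(p;q-1)/B_t(p;\psi(p))\longrightarrow Z_{t-1}(q;\psi^*(q))/B_{t-1}(q;p+1).$$
The source is obtained from $E^\psi_t(p)$ by taking successive kernels of surjections onto $I_t(p,q')$, for $\psi^*(p)<q'<q$. The target is obtained from $E^\psi_{t-1}(q)$ by successively dividing out $I_t(p',q)$, for $p<p'<\psi(q)$. By induction, $f$ is an isomorphism on the source and the target, hence on $I_t(p,q)$. The filtration above then shows that $f$ is an isomorphism on $E^\infty$. This proves (b).

The group $D_t(q,0)$ is filtered by the groups $E^\infty_t(q')=D_t(q',0)/D_t(q'+1,0)$ with $q'\ge q$. For $p<q$, the connecting homomorphism identifies
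$$K_t(q,p):=\ker\big(D_t(q,p+1)\twoheadrightarrow D_t(q,p)\big)$$
with $Z_{t+1}(p;q-1)/Z_{t+1}(p;\infty)$. Thus $K_t(q,p)$ is filtered by the groups $I_{t+1}(p,q')=K_t(q',p)/K_t(q'+1,p)$ with $q'\ge q$. Since $\psi$ is nondecreasing, (b) and (c) are equivalent.

Finally, an admissible $\psi$ increases in steps of at most $1$. So every $a\le\psi(q)$ equals $\psi(q')$ for some $q'\le q$. Then $D_t(q,a)$ is the image of $D_t(q,\psi(q))\to D_t(q',\psi(q'))$. ∎

For $a\ge1$, homology identifies the homotopy category of wedges of $(a+1)$-spheres with the category of free abelian groups. Write $S(M)$ for the wedge corresponding to $M$.

**Lemma 2.2.** *Let $a,w\ge1$, let $X$ be a pointed connected space, and put $T_w(M)=\pi_{w+1}(X\vee S(M))$. Given a basis of $M$, the group $T_w(M)$ is generated by the images of the groups $T_w(M')$, where $M'$ is spanned by at most $\lfloor w/a\rfloor$ basis elements.*

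*Proof.* By compactness we may assume that the basis is finite. The fibre of the retraction $X\vee S(M)\to X$ is naturally $(\Omega X)_+\wedge S(M)$. This is the suspension of a wedge of copies of the $(a-1)$-connected space $L=(\Omega X)_+\wedge S^a$, one for each basis element.

By the Hilton–Milnor theorem [Wh], its loop space is a weak product of spaces $\Omega\Sigma L^{\wedge j}$. Such a factor maps in through a subwedge of at most $j$ copies of $L$. It contributes to $\pi_w$ only if $ja\le w$. ∎

## 3. Construction of the model structures

Throughout this section $\psi$ is admissible. The main step is to find acyclic objects that can be freely adjoined to an arbitrary bisimplicial group without changing $E^\psi$.

**Proposition 3.1.** *Let $p\ge0$ and $a=\psi(p)$. Let $K$ be a pointed bisimplicial set with the following properties.*

* *$|K|$ is contractible.*
* *Each $K_n$ has only basepoint simplices in dimensions below $a$.*
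* *The reduced integral chain complex of each $K_n$ is quasi-isomorphic to a free complex in degrees $\le p$.*
* *If $p=0$, each $K_n$ is weakly equivalent to a finite set.*

*Then $G\to G*FK$ lies in $W_\psi$ for every $G\in s\mathcal G$.*

*Proof.* We work in $\infty$-categories. Let $\mathcal S_{>a}$ be the $\infty$-category of pointed $a$-connected spaces. Let $\mathcal P\subset\mathcal S_{>a}$ consist of the finite wedges of copies of $S^{a+1}$.

The functor $\Omega^{a+1}$ on $\mathcal S_{>a}$ is conservative and preserves sifted colimits [HA, §5.2.6]. Hence $\mathcal S_{>a}$ is freely generated by $\mathcal P$ under sifted colimits [HTT, §5.5.8]. In particular, each of its objects is the realization of a simplicial object that is levelwise a wedge of $(a+1)$-spheres.

For a pointed connected space $X$ and $L\in\mathcal S_{>a}$, put
$$\Theta^b(X,L)=\tau_{\ge b}\,\Omega(X\vee L).$$
Let $\Xi^b(X,-)$ be the left Kan extension of $\Theta^b(X,-)|_{\mathcal P}$ to $\mathcal S_{>a}$. It preserves sifted colimits. There is a map $\Xi^b\to\Theta^b$, natural in both variables. This map is an equivalence when $L$ is any wedge of $(a+1)$-spheres. It is also an equivalence when $b=0$, because $\Theta^0(X,-)$ preserves sifted colimits.

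**Claim.** If $L=\Sigma K_m$ for some $m$, then $\Xi^{\psi(q)}(X,L)\to\Omega(X\vee L)$ becomes an equivalence after applying $\tau_{\ge q}$.

If $p=0$, then $L\in\mathcal P$ and the claim is clear. If $a=0<p$, admissibility forces $\psi=0$, and the claim is again clear. So assume $a\ge1$, and put $k=p-a$.

Write $L=|P_\bullet|$ with each $P_n$ a wedge of $(a+1)$-spheres. Then
$$\Xi^b(X,L)\simeq|\tau_{\ge b}\Omega(X\vee P_\bullet)|$$
is the filtration $\Phi^b$ of the simplicial space $X\vee P_\bullet$. We bound the $E^2$-page of this simplicial space, using the degeneracy argument of Dold and Puppe [DP].

Row $0$ is concentrated in $n=0$. For $w\ge1$ we have $E^2_{n,w}=\pi_nT_w(M_\bullet)$, where $M_\bullet=H_{a+1}(P_\bullet)$. The groups $\pi_iM_\bullet=H_{i+a+1}(L)$ vanish for $i>k$, and $\pi_kM_\bullet$ is free. So $M_\bullet$ is simplicially homotopy equivalent to the Dold–Kan construction $\Gamma C$ on a free complex $C$ in degrees $0,\dots,k$. Functors preserve simplicial homotopies, so we may replace $M_\bullet$ by $\Gamma C$.

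A basis of $(\Gamma C)_n$ is given by pairs consisting of a surjection $[n]\to[i]$, with $i\le k$, and a basis element of $C_i$. Each such pair lies in the image of all but at most $k$ of the $n$ degeneracy maps. Put $j=\lfloor w/a\rfloor$. If $n>jk$, any $j$ basis elements lie in the image of a common degeneracy. By Lemma 2.2, $T_w((\Gamma C)_n)$ is then generated by degenerate elements.

Thus $E^2_{n,w}\ne0$ implies $n\le jk$, and so
$$\psi(n+w)\le\psi\big(jp+(w-ja)\big)\le ja+(w-ja)=w.$$
Consequently the rows $w<\psi(q)$ vanish in all total degrees $\ge q$. The long exact sequences of the filtration show that $\pi_t\Phi^{\psi(q)}\to\pi_t\Phi^0$ is an isomorphism for $t\ge q$. This proves the claim.

Put $b=\psi(q)$. For these $L$, the claim gives a natural factorization of the canonical map $\Theta^q\to\Theta^b$ as
$$\Theta^q\xleftarrow{\ \simeq\ }\tau_{\ge q}\Xi^b\longrightarrow\Xi^b\longrightarrow\Theta^b.$$
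Evaluate at $(BG_n,\Sigma K_n)$ and realize. This factors the map $\Phi^q(G*FK)\to\Phi^b(G*FK)$ through $|n\mapsto\Xi^b(BG_n,\Sigma K_n)|$.

The latter is the realization of the bisimplicial object $(n,m)\mapsto\Xi^b(BG_n,\Sigma K_m)$. Realize first in $m$. Since $\Xi^b$ preserves realizations in its second variable and $|\Sigma K_\bullet|\simeq *$, the map
$$\Phi^bG=|n\mapsto\Xi^b(BG_n,*)|\longrightarrow|n\mapsto\Xi^b(BG_n,\Sigma K_n)|$$
is an equivalence.

So every $z\in D_t(q,b)(G*FK)$ is the image of an element of $\pi_t\Phi^bG$. That element must be $\rho_*z$, where $\rho\colon G*FK\to G$ is the retraction, and hence it lies in $D_t(q,b)(G)$. Thus $G\to G*FK$ is surjective on $D_t(q,\psi(q))$. It is injective because of $\rho$. Now apply Lemma 2.1. ∎

We next choose generating maps, following the pattern of [CELW]. For $t\ge p\ge0$, define groups
$$\begin{aligned}
\mathcal Z_{t,p}(G)&=\{z\in(\Phi^pG)_t:\ d_iz=1\text{ for all }i\},\\
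\mathcal C_{t,p}(G)&=\{c\in(\Phi^{\psi(p)}G)_{t+1}:\ d_ic=1\text{ for }i\ge1,\ \ d_0c\in\Phi^pG\}.
\end{aligned}$$
The Moore complex gives an exact sequence
$$1\to\mathcal Z_{t+1,\psi(p)}\to\mathcal C_{t,p}\xrightarrow{\ d_0\ }\mathcal Z_{t,p}\to D_t(p,\psi(p))\to1.\tag{3.1}$$
The functors $\mathcal Z_{t,p}$ and $\mathcal C_{t,p}$ are represented by free groups $\mathbf S_{t,p}$ and $\mathbf C_{t,p}$ on finite pointed bisimplicial sets. The map $d_0$ is represented by a map $\mathbf S_{t,p}\to\mathbf C_{t,p}$.

**Lemma 3.2.** *We have $\mathbf C_{t,p}=FK$ for some $K$ satisfying the hypotheses of Proposition 3.1.*

*Proof.* Put $a=\psi(p)$ and $\Delta=\Delta^{t+1}$. Let $\partial_i$ be the $i$-th facet of $\Delta$, let $\boxtimes$ be the external product, and put $\mathrm{sk}_{-1}=\varnothing$. By the definition of $\mathcal C_{t,p}$, we can take $K=(\Delta\boxtimes\Delta)/A$, where
$$A=(\Delta\boxtimes\mathrm{sk}_{a-1}\Delta)\ \cup\ (\partial_0\boxtimes\mathrm{sk}_{p-1}\partial_0)\ \cup\ \bigcup_{i\ge1}\partial_i\boxtimes\partial_i.$$

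Fix a vertical simplex with vertex set $R$. If $R\supset\{1,\dots,t+1\}$, this simplex does not occur in $A$, because $t\ge p\ge a$. Otherwise, the horizontal simplices paired with it in $A$ form either $\Delta$ or a nonempty union of facets $\partial_i$ with $i\notin R$. In both cases they form a cone on any vertex of $R$. Hence $|A|$ is weakly equivalent to the horn $\bigcup_{i\ge1}\partial_i$, and $|K|$ is contractible.

Now fix a horizontal simplex $\sigma$, and let $O$ be the set of vertices it omits. The corresponding wedge summand of $K_n$ is $\Delta/A_\sigma$, where $\Delta/\varnothing=\Delta_+$. Here $A_\sigma$ is the union of $\mathrm{sk}_{a-1}\Delta$, the facets $\partial_i$ with $i\in O\setminus\{0\}$, and, if $0\in O$, the complex $\mathrm{sk}_{p-1}\partial_0$. This summand has no cells below dimension $a$ other than the basepoint.

In its reduced chain complex, the faces $R$ with $|R\setminus\{0\}|\le p$ span a subcomplex in degrees $\le p$. The quotient has as basis the faces with $|R\setminus\{0\}|>p$ and $R\supset O\setminus\{0\}$. These conditions do not depend on whether $0\in R$. So the quotient is the cone of an identity map, and is acyclic.

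Finally, if $p=0$, each $A_\sigma$ is empty or a cone on the vertex $0$. So $K_n$ is weakly equivalent to a finite set. ∎

**Theorem 3.3.** *There is a cofibrantly generated model structure on $s\mathcal G$ with weak equivalences $W_\psi$, whose fibrations are the maps that are surjective on every $\mathcal C_{t,p}$. All objects are fibrant.*

*Proof.* With $t\ge p\ge0$, put
$$\mathcal I=\{1\to\mathbf S_{t,p}\}\cup\{\mathbf S_{t,p}\to\mathbf C_{t,p}\},\qquad\mathcal J=\{1\to\mathbf C_{t,p}\}.$$
The class $W_\psi$ satisfies two-out-of-three and is closed under retracts. All objects of $s\mathcal G$ are small. By Kan's recognition theorem [Ho, 2.1.19], it remains to prove two statements:

* relative $\mathcal J$-cell complexes are $\mathcal I$-cofibrations and lie in $W_\psi$;
* a map is $\mathcal I$-injective if and only if it is $\mathcal J$-injective and lies in $W_\psi$.

Each map in $\mathcal J$ is a composite of two maps in $\mathcal I$. Its pushouts lie in $W_\psi$ by Proposition 3.1 and Lemma 3.2. The class $W_\psi$ is closed under transfinite composition, since the functors $D_t(q,a)$ preserve filtered colimits. This proves the first statement. It also shows that $\mathcal I$-injective maps are $\mathcal J$-injective.

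By (3.1), an $\mathcal I$-injective map is surjective and injective on $D_t(p,\psi(p))$ for $t\ge p$. These groups vanish for $t<p$. So the map lies in $W_\psi$ by Lemma 2.1.

Conversely, let $f\colon G\to G'$ be $\mathcal J$-injective and in $W_\psi$. By surjectivity on $D_t(p,\psi(p))$, every element of $\mathcal Z_{t,p}(G')$ has the form $f(z)\,d_0c'$ with $c'\in\mathcal C_{t,p}(G')$. Since $c'$ lifts to $G$, the map $f$ is surjective on every $\mathcal Z_{t,p}$.

Now suppose $z\in\mathcal Z_{t,p}(G)$ and $c'\in\mathcal C_{t,p}(G')$ satisfy $f(z)=d_0c'$. By injectivity on $D_t(p,\psi(p))$, we have $z=d_0c$ for some $c\in\mathcal C_{t,p}(G)$. The element $c'f(c)^{-1}$ lies in $\mathcal Z_{t+1,\psi(p)}(G')$, so it lifts to some $y\in\mathcal Z_{t+1,\psi(p)}(G)$. Then $f(yc)=c'$ and $d_0(yc)=z$. So $f$ is $\mathcal I$-injective. ∎

This model category is combinatorial, so its underlying $\infty$-category is presentable [HA, §1.3.4]. Hence (1) implies (2) and (3) in Theorem A. Each of (2) and (3) implies (4) and (5), using homotopy coproducts and homotopy equalizers.

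## 4. The obstruction

Fix $0\le e\le a<p$, and put $k=p-a$. Consider the bicomplex of free abelian groups with generators $x_i$ in bidegree $(i,p-i)$ and $y_i$ in bidegree $(i+1,p-i)$, for $0\le i\le k$. Its nonzero differentials are
$$d^hy_i=x_i\quad(0\le i\le k),\qquad d^vy_i=x_{i+1}\quad(0\le i<k).$$
Let $V=V_{a,p}\in s\mathcal G_e$ be the corresponding bisimplicial abelian group.

The horizontal homology vanishes, so $|V|$ is contractible. The vertical homology is generated by $x_0$ and $y_k$. Thus the spectral sequence of $V$ consists of one differential from row $a$ to row $p$. In particular, $V\to1$ lies in $W_\psi$ exactly when $a\ge\psi(p)$. This also shows that distinct page functions give distinct classes $W_\psi$.

Let $V'$ be the quotient of $V$ corresponding to setting $x_0=0$. Then $V'_n$ has homotopy only in degree $a$, and $V'_n$ is contractible for $n\le k$. Also $|V'|\simeq K(\mathbb Z,p+1)$. The composite $S^p_v\xrightarrow{x_0}V\to V'$ is trivial. Since $|V|$ is contractible, it determines a generator $S^{p+1}\to|V'|$.

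**Theorem 4.1.** *Let $\psi$ be any page function. Let $W\subset W_\psi$ be a class of maps in $s\mathcal G_e$ containing $V_{a,p}\to1$. Suppose that $\mathrm{Ho}=s\mathcal G_e[W^{-1}]$ has binary coproducts or has weak equalizers. Then*
$$\psi(\ell(p+e))\le\ell(a+e)\quad\text{for every prime }\ell.$$
*If $e=0$, then also $\psi(p+1)\le a+1$.*

*Deduction of Theorems A and B.* Assume (4) or (5) of Theorem A. If $\psi(p)<p$, apply Theorem 4.1 with $e=0$ and $a=\psi(p)$. This gives
$$\psi(p+1)\le\psi(p)+1,\qquad\psi(\ell p)\le\ell\,\psi(p)\quad\text{for all primes }\ell.$$
Both inequalities are automatic if $\psi(p)=p$. Iterating them gives admissibility.

For $E^r$ we have $\psi(q)\ge q-r+2$. Since $a<p$, this contradicts the first inequality of Theorem 4.1 as soon as $\ell>r-2$. This proves Theorem B. The last sentence of Theorem A follows, since $E^3(V_{0,1})=0$, while $\psi=\mathrm{id}$ and $\psi=0$ are admissible. ∎

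From now on we assume the hypotheses of Theorem 4.1. By Lemma 2.1, the functors $D_t(q,b)$ with $b\le\psi(q)$ descend to $\mathrm{Ho}$, together with the natural maps between them. Since $D_t(0,0)=\pi_t|{-}|$, realization descends to a functor from $\mathrm{Ho}$ to the homotopy category of simplicial groups.

Call a pointed bisimplicial set $U$ *liftable* if $FU\in s\mathcal G_e$ and the following holds. For every morphism $f\colon FU\to P$ in $\mathrm{Ho}$, some homomorphism $FU\to P$ has the same realization as $f$, up to homotopy.

Let $\delta_!$ be the left adjoint of the diagonal. For a pointed simplicial set $Q$, put
$$U_Q=\delta_!Q\wedge S^e_v.$$
The projections $\delta_!\Delta^n=\Delta^n\boxtimes\Delta^n\to\Delta^n\boxtimes\Delta^0$ induce a map $\delta_!Q\to Q\boxtimes\Delta^0$. This is a levelwise weak equivalence by skeletal induction, since $\delta_!$ preserves colimits and monomorphisms [GJ, IV.3]. Hence $(U_Q)_n\simeq Q_n\wedge S^e$, naturally in $n$, and $|U_Q|\simeq\Sigma^eQ$.

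**Lemma 4.2.** *The objects $S^j_v$, for $j\ge\max(e,1)$, and the objects $U_Q$ are liftable.*

*Proof.* The fundamental class of $\pi_j|FS^j_v|$ lies in $D_j(j,0)$. So its image under a morphism $FS^j_v\to P$ of $\mathrm{Ho}$ lifts to $\pi_j\Phi^jP=\pi_0\pi_jP_\bullet$. This group is a quotient of $\pi_jP_0$. A representative $S^j\to P_0$ defines the required homomorphism.

The realization of a morphism $FU_Q\to P$ is a pointed homotopy class $Q\to\Omega^e|P|$. Let $\Omega^e_vP$ be the levelwise $e$-fold loop group. Each $P_n$ is $(e-1)$-connected, so $|\Omega^e_vP|\to\Omega^e|P|$ is a weak equivalence of Kan complexes. Lift the class to a map $Q\to|\Omega^e_vP|$, and take its adjoint $U_Q\to P$. ∎

For any $U$, let $\gamma_U$ be the composite
$$\gamma_U\colon\ S^{p+1}\wedge|U|\longrightarrow|V'\wedge U|\longrightarrow|F(V'\wedge FU)|.$$

**Proposition 4.3.** *Let $U$ be liftable, and let $\alpha\in\pi_t(S^p\wedge|U|)$. If the image of $\alpha$ in $\pi_t|F(S^p_v\wedge U)|$ has filtration $\ge q$, then $\gamma_U\circ\Sigma\alpha$ has filtration $\ge\psi(q)$.*

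*Proof.* Put $X=FS^p_v$, $Y=FU$ and $T=X*Y$. Let $g,g'\colon T\to V*Y$ be the identity on $Y$. On $X$, let $g$ be the map defined by $x_0$, and let $g'$ be trivial. Since $V\to1$ is invertible in $\mathrm{Ho}$, the maps $g$ and $g'$ agree in $\mathrm{Ho}$ on each of $X$ and $Y$.

*Step 1. There is a morphism $\varepsilon\colon T\to T$ in $\mathrm{Ho}$ with $|\varepsilon|=\mathrm{id}$ and $g\varepsilon=g'\varepsilon$.*

Let $\rho\colon P\to T$ be either the canonical morphism from a coproduct of $X$ and $Y$ in $\mathrm{Ho}$, or a weak equalizer of $g$ and $g'$. In both cases $g\rho=g'\rho$, and the inclusions of $X$ and $Y$ into $T$ factor through $\rho$.

By liftability, we can replace the resulting morphisms $X\to P$ and $Y\to P$ by homomorphisms with the same realizations. These define a homomorphism $\lambda\colon T\to P$. Put $\varepsilon=\rho\lambda$. The simplicial group $|T|=|X|*|Y|$ is the coproduct of $|X|$ and $|Y|$ in the homotopy category of simplicial groups. So $|\varepsilon|=\mathrm{id}$.

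*Step 2. Passing to the cross term.*

For groups $A$ and $B$, the kernel of $A*B\to A\times B$ is free on the commutators $[x,y]$ with $x,y\neq1$ [Se, I.1.3]. For bisimplicial groups, this gives a natural isomorphism of pointed bisimplicial sets
$$A*B\ \cong\ F(A\wedge B)\times A\times B.\tag{4.1}$$

Let $\alpha'\in\pi_t|F(X\wedge Y)|\subset\pi_t|T|$ be the image of $\alpha$, and put $b=\psi(q)$. Since $\alpha'$ has filtration $\ge q$, it lifts to $D_t(q,b)(T)$. Applying $\varepsilon_*$ to a lift gives another lift $z\in\pi_t\Phi^bT$ of $\alpha'$, and this one satisfies $g_*z=g'_*z$.

Let $z_1\in\pi_t\Phi^bF(X\wedge Y)$ be the first component of $z$ under (4.1). It also lifts $\alpha'$. The map $g'$ is trivial on the first factor of (4.1). Therefore $g_*z_1=0$ in $\pi_t\Phi^bF(V\wedge Y)$.

*Step 3. Suspending.*

The composite $F(X\wedge Y)\to F(V\wedge Y)\to F(V'\wedge Y)$ is trivial. So the mapping cone $C^b$ of $\Phi^bF(X\wedge Y)\to\Phi^bF(V\wedge Y)$ maps to $\Phi^bF(V'\wedge Y)$, compatibly as $b$ varies. A nullhomotopy of $g_*z_1$ gives an element of $\pi_{t+1}C^b$.

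Since $|F(V\wedge Y)|$ is contractible, $C^0\simeq\Sigma|F(X\wedge Y)|$. Under this equivalence our element maps to $\Sigma\alpha'$. Hence the image of $\Sigma\alpha'$ in $\pi_{t+1}|F(V'\wedge Y)|$ has filtration $\ge b$. Comparison with the sequence $S^p_v\wedge U\to V\wedge U\to V'\wedge U$ identifies this image with $\pm\gamma_U\circ\Sigma\alpha$. ∎

*Proof that $\psi(p+1)\le a+1$ when $e=0$.* Take $U=S^1_v$, and let $\alpha$ be the identity of $S^{p+1}$. It has filtration $\ge p+1$, because $F(S^p_v\wedge U)$ is levelwise $p$-connected. So $\gamma_U$ has filtration $\ge\psi(p+1)$.

Abelianizing $FU$ gives a homomorphism $F(V'\wedge FU)\to V'\otimes\widetilde{\mathbb Z}[U]$. The target realizes to $K(\mathbb Z,p+2)$, and $\gamma_U$ maps to a generator. Levelwise, the target has homotopy only in degree $a+1$, so its $\Phi^{a+2}$ is contractible. Hence $\psi(p+1)\le a+1$. ∎

## 5. The power inequality

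It remains to prove the first inequality of Theorem 4.1. Fix a prime $\ell$, and put
$$m=p+e,\qquad b=a+e,\qquad c=\ell(m+2).$$
We must show $\psi(\ell m)\le\ell b$. Cohomology has coefficients in $\mathbb F_\ell$, and $P^i$ means $Sq^i$ if $\ell=2$.

We apply Proposition 4.3 to a homotopy class of a finite complex with two properties. Its degree is far above the dimension of the complex, which forces high filtration. It is also detected by a single reduced power, which bounds the filtration of $\gamma_U\circ\Sigma\alpha$.

### 5.1. The test class

**Lemma 5.1.** *There are integers $s,N$ with $s+c<2N$, a finite pointed complex $Q$ whose nonbasepoint cells have dimensions in $[N,s-c]$, and a map $\alpha\colon S^s\to Q$ with the following property. For some $i>0$ and some $h\in\widetilde H^*(Q)$, the unique extension of $h$ to the mapping cone $C\alpha$ satisfies $0\ne P^ih\in H^{s+1}(C\alpha)$.*

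*Proof.* The Steenrod algebra $\mathcal A$ is a coherent ring [Mar, Ch. 13]. So finitely presented $\mathcal A$-modules are closed under kernels, cokernels, extensions and finitely generated submodules. The stable stems are finitely generated. Induction on the Postnikov tower therefore shows that $H^*(\tau_{\le c}\mathbb S)$ is finitely presented, where $\mathbb S$ is the sphere spectrum.

The module $\mathbb F_\ell$ is not finitely presented, because $\mathcal A$ is not a finitely generated algebra. Hence some operation $\theta$ of degree $d>0$ is nonzero on the bottom class of $\tau_{\le c}\mathbb S$.

This spectrum has a cell structure of finite type, with one $0$-cell and all other cells in dimensions $\ge c+2$. Let $E$ be the Spanier–Whitehead dual of its $d$-skeleton. Then $E$ has one $0$-cell, and its other cells have dimensions in $[-d,-c-2]$. The conjugate operation $\chi(\theta)\colon H^{-d}(E)\to H^0(E)$ is nonzero.

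Writing $\chi(\theta)$ in the algebra generators of $\mathcal A$, we see that one generator has nonzero image in $H^0(E)$. It is not the Bockstein, since $H^{-1}(E)=0$. So it is some $P^i$.

For large $s$, the Freudenthal theorem realizes $\Sigma^{s+1}E$ as the mapping cone of a map of spaces $\alpha\colon S^s\to Q$. Take $N=s+1-d$, and take $s$ large enough that $2N>s+c$. ∎

The conclusion remains true if $\alpha$ is multiplied by an integer prime to $\ell$. Choose a finite simplicial set of the homotopy type of $Q$, and put $U=U_Q$. Then $S^p\wedge|U|\simeq\Sigma^mQ$.

### 5.2. The lower bound

**Lemma 5.2.** *After multiplying $\alpha$ by an integer prime to $\ell$, the image of $\Sigma^m\alpha$ in $\pi_{s+m}|F(S^p_v\wedge U)|$ has filtration $\ge\ell m$.*

*Proof.* The classifying space of $F(S^p_v\wedge U)$ in level $n$ is $Q_n\wedge S^{m+1}$. So row $0$ vanishes, and for $w\ge1$,
$$E^2_{n,w}\otimes\mathbb Z_{(\ell)}=\pi_nT(\widetilde{\mathbb Z}[Q]),\qquad T(M)=\pi_{w+1}S(M)\otimes\mathbb Z_{(\ell)}.$$
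Here $S(M)$ is a finite wedge of $(m+1)$-spheres. Suppose $w<\ell m$. By Lemma 2.2, $T$ is a reduced polynomial functor of degree less than $\ell$.

Such a functor is a finite sum of retracts of functors $M\mapsto A\otimes M^{\otimes j}$, with $j\ge1$ and $A$ an abelian group. To see this, let $T$ have degree $j<\ell$. Its $j$-th cross effect is additive in each variable, so $\mathrm{cr}_jT(M,\dots,M)\cong A\otimes M^{\otimes j}$. The fold and diagonal maps give
$$\mathrm{cr}_jT(M,\dots,M)\to T(M)\to\mathrm{cr}_jT(M,\dots,M),$$
and the composite is the norm of the symmetric group $\Sigma_j$. Since $j!$ is invertible, the coinvariants split off from $T$. The complement has degree less than $j$, and we conclude by induction.

It follows that $E^2_{n,w}\otimes\mathbb Z_{(\ell)}$ is a sum of retracts of groups $\widetilde H_n(Q^{\wedge j};A)$. If $n+w=s+m$ and $0\le w<\ell m$, then $s-c<n<2N$. The first inequality makes these groups vanish for $j=1$, and the second makes them vanish for $j\ge2$.

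So each of the finitely many successive obstructions to lifting $\Sigma^m\alpha$ to $\Phi^{\ell m}$ has finite order prime to $\ell$. ∎

### 5.3. The upper bound

For a bisimplicial set $Z$ and $w\ge0$, put
$$R_w(Z)=\operatorname*{holim}_{[n]\in\Delta}\ \tau^{\le w}C^*(Z_n;\mathbb F_\ell),\qquad H^*_w(Z)=H^*(R_w(Z)).$$
Here $\tau^{\le w}$ is truncation to cohomological degrees $\le w$. For pointed $Z$ we write $\widetilde H^*_w(Z)$ for the reduced version. There is a natural map $H^*_w(Z)\to H^*(|Z|)$. There is also a first-quadrant spectral sequence
$$\pi^nH^j(Z_\bullet)\ \ (j\le w)\quad\Longrightarrow\quad H^{n+j}_w(Z).\tag{5.1}$$
It maps to the same spectral sequence without the bound on $j$, which converges to $H^*(|Z|)$.

The Whitehead tower of a complex is a lax symmetric monoidal functor, and limits of $E_\infty$-algebras are computed on underlying complexes. So $\bigoplus_wR_w(Z)$ is an $E_\infty$-algebra over $\mathbb F_\ell$, graded by $w$, with an $E_\infty$-map to $C^*(|Z|)$.

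By [May], its cohomology has natural operations $P^j$, for $j\in\mathbb Z$. They come from the maps $(R_w^{\otimes\ell})_{h\Sigma_\ell}\to R_{\ell w}$, so they have the form
$$P^j\colon H^*_w(Z)\to H^*_{\ell w}(Z).$$
They are compatible with the Steenrod operations on $H^*(|Z|)$. They satisfy the Cartan formula, and $P^jv=0$ whenever its degree would exceed $\ell\deg v$.

Put $K=V'\wedge U$ and $G=F(V'\wedge FU)$, so that $K\subset G$.

**Lemma 5.3.** *For every $w$, the restriction $H^d_w(G)\to H^d_w(K)$ is an isomorphism for $d<2N-1$.*

*Proof.* Homology here has coefficients in $\mathbb F_\ell$. Say that a pointed bisimplicial set $Z$ is *$N$-acyclic* if $\pi_n\widetilde H_j(Z_\bullet)=0$ for all $n<N$ and all $j$. By the Künneth and Eilenberg–Zilber theorems, this property is preserved by smashing with any pointed bisimplicial set. The object $U$ is $N$-acyclic.

Suppose that $Z$ is $N$-acyclic, and is either levelwise connected or levelwise homotopy discrete. We claim that $Z\to FZ$ is levelwise injective on homology, and that $FZ/Z$ is $2N$-acyclic.

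In the connected case, this follows from the natural Bott–Samelson isomorphism [Wh]
$$\widetilde H_*(FZ_n)\cong\bigoplus_{j\ge1}\widetilde H_*(Z_n)^{\otimes j}.$$
In the discrete case, injectivity is clear, and $\pi_n\widetilde H_0((FZ/Z)_\bullet)=\widetilde H_n(F|Z|/|Z|)$. The claim then follows from the same isomorphism applied to the connected space $|Z|$.

Apply the claim to $Z=U$, and smash with $V'$. This shows in particular that $V'\wedge FU$ is $N$-acyclic. It is levelwise connected if $b>0$, and levelwise homotopy discrete if $b=0$. So the claim applies to it as well.

We conclude that each map $H_j(K_\bullet)\to H_j(G_\bullet)$ is injective, and that its cokernel has $\pi_n=0$ for $n<2N$. By the relative form of (5.1), the fibre of $R_w(G)\to R_w(K)$ has no cohomology below degree $2N$. ∎

**Lemma 5.4.** *The class $\gamma_U\circ\Sigma^{m+1}\alpha\in\pi_{s+m+1}|G|$ does not have filtration $\ge\ell b+1$.*

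*Proof.* We first construct a class in $H^*_b(G)$ on which $P^i$ vanishes.

The space $V'_n$ is contractible for $n\le k$. So the groups $\pi^n\widetilde H^j(V'_\bullet)$ with $j>a$ lie in total degrees at least $(k+1)+(a+1)=p+2$. Hence the fundamental class of $|V'|\simeq K(\mathbb Z,p+1)$ lifts to a class $v\in\widetilde H^{p+1}_a(V')$.

Levelwise, $U$ is a wedge of $e$-spheres. So $\widetilde H^*_w(U)=\widetilde H^*(\Sigma^eQ)$ for all $w\ge e$. Let $h'\in\widetilde H^*_e(U)$ correspond to $\Sigma^eh$, and put
$$u=v\times h'\in\widetilde H^*_b(K).$$

The group $\widetilde H^*_w(K)$ is naturally a summand of $H^*_w(V'\times U)$. So the Cartan formula gives
$$P^iu=\sum_jP^jv\times P^{i-j}h'\ \in\ \widetilde H^{s+m+2}_{\ell b}(K).$$
If $P^jv\ne0$, its degree is at most $\ell(p+1)$. The other factor then has degree at least
$$s+m+2-\ell(p+1)>s-c+e,$$
so it vanishes by the bound on the dimension of $Q$. Thus $P^iu=0$.

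Since $s+m+2<2N-1$, Lemma 5.3 shows that $u$ extends to a class in $H^*_b(G)$, and that $P^iu=0$ in $H^*_{\ell b}(G)$.

Let $\bar G$ be the pointed bisimplicial set obtained from $G$ by collapsing $G\langle\ell b+1\rangle$ to a point. The collapsed subobject is levelwise $\ell b$-connected. So $G\to\bar G$ is levelwise an isomorphism on cohomology in degrees $\le\ell b$. Hence $H^*_w(\bar G)\cong H^*_w(G)$ for all $w\le\ell b$.

Transport $u$ to $\bar G$ and pass to the realization. We obtain a class $\bar u\in H^*(|\bar G|)$ with $P^i\bar u=0$. Its pullback along
$$\Sigma^{m+1}Q\xrightarrow{\ \gamma_U\ }|G|\longrightarrow|\bar G|$$
is $\pm\Sigma^{m+1}h$.

Suppose that $\gamma_U\circ\Sigma^{m+1}\alpha$ had filtration $\ge\ell b+1$. It would then be null in $|\bar G|$, so the displayed map would extend over $\Sigma^{m+1}C\alpha$. Pulling back the equation $P^i\bar u=0$ would give $P^ih=0$ in $C\alpha$. This contradicts Lemma 5.1. ∎

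*End of the proof of Theorem 4.1.* Choose $\alpha$ as in Lemma 5.2. The object $U$ is liftable by Lemma 4.2. By Proposition 4.3, the class $\gamma_U\circ\Sigma^{m+1}\alpha$ has filtration $\ge\psi(\ell m)$. By Lemma 5.4, it does not have filtration $\ge\ell b+1$. Therefore $\psi(\ell m)\le\ell b$. ∎

This completes the proofs of Theorems A and B.
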